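# A short proof of Noetherianity for quantum graph and moduli algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baseilhac and Roche showed that the quantum graph algebra and the quantum moduli algebra of a punctured sphere are Noetherian and finitely generated for every complex semisimple Lie algebra $\mathfrak g$, and that so is the integral form of the graph algebra. We give a shorter proof. One explicit degree on the matrix generators makes all of them $q$-commute up to terms of lower degree. The same computation serves for any number of punctures, over $\mathbb C(q)$ and over $\mathbb C[q,q^{-1}]$.

## 1 Introduction

The quantum graph algebra $\mathcal L_{0,n}$ of a sphere with $n+1$ punctures deforms the coordinate ring of $G^n$, where $G$ is the simply connected group with Lie algebra $\mathfrak g$. The quantum group $U_q=U_q(\mathfrak g)$ acts on it, and the invariants form the quantum moduli algebra $\mathcal M_{0,n}$. Both algebras come from the combinatorial quantization of Chern–Simons theory by Alekseev–Grosse–Schomerus [1] and Buffenoir–Roche [8]. An integral form $\mathcal L^A_{0,n}$ over $A=\mathbb C[q,q^{-1}]$ was constructed in [4].

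For $n=1$, the Noetherianity of $\mathcal L_{0,n}$ amounts to a theorem of Joseph on the locally finite part of $U_q$, of which Voigt–Yuncken gave a simpler proof [12, 17]. Domokos–Lenagan [9] treated $\mathfrak{gl}_N$ with $n=1$, and $\mathfrak{gl}_2$ with any $n$. The general case is due to Baseilhac–Roche [5]. They filter $\mathcal L_{0,n}$ by highest weights and by two further families of weights, compute the product of the associated graded algebra, and extract polynormal relations from it. Over $A$ the Peter–Weyl decomposition is not available, and they replace it by Lusztig's refined version together with splitting properties of canonical bases. Baseilhac–Faitg–Roche [2] extended the method to arbitrary genus, over a field, by means of successive filtrations.

The purpose of this paper is to show that the usual matrix relations of $\mathcal L_{0,n}$ already suffice, once the generators are given suitable degrees.

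### 1.1 Statement of results

We prove the following result, which is [5, Theorem 1.1].

**Theorem 1.1.** *Let $\mathfrak g$ be a complex semisimple Lie algebra and $n\ge1$. The $\mathbb C(q)$-algebras $\mathcal L_{0,n}$ and $\mathcal M_{0,n}$, and the $A$-algebra $\mathcal L^A_{0,n}$, are Noetherian and finitely generated.*

The graph algebra is generated by the entries of $n$ matrices $M^{(1)},\dots,M^{(n)}$, whose rows and columns are indexed by a weight basis of a single module. Let $h_i\ge0$ be the suitably normalized height of the $i$-th basis vector. We give the $(i,j)$ entry of $M^{(a)}$ the degree
$$-2a\,(h_i-h_j)-2^{-(h_i+h_j)}.$$
The first term controls the relations between two different matrices, and the second controls the relations within one matrix. The associated graded algebra is then a quotient of a skew polynomial ring (Proposition 3.2). This step uses only the triangular shape of the $R$-matrix, so it applies equally over $A$. It also applies to a graded algebra mapping onto $\mathcal L_{0,n}$, and Hilbert's argument for invariants then gives the result for $\mathcal M_{0,n}$.

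Several of these ideas are borrowed. Deducing Noetherianity from the triangularity of $R$, by means of exponential degrees, is due to Brown–Goodearl ([6], [7, Proposition I.8.17]); see [10, 13] for other applications. Domokos–Lenagan [9] worked directly with the entries of the reflection equation for $\mathfrak{gl}_N$. Coadjoint weights are used to separate the tensor factors in [5], and the Hilbert–Nagata argument is used for $\mathcal M_{0,n}$ in [2, 5]. What we add is the degree above, which makes the highest weight filtration and its integral version unnecessary.

Apart from the definitions and two textbook facts of ring theory, the proof relies on the three facts (F1)–(F3) of Section 2.1, which are also inputs of [5]. Canonical bases enter only through the published proofs of these facts. No result of [5] is used. That paper also contains separate theorems on freeness and PI degrees at roots of unity, extended in [3], which we do not address.

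### 1.2 Basic notations

Noetherian means left and right Noetherian. We write $P$ for the weight lattice of $\mathfrak g$, $Q_+$ for the monoid generated by the simple roots, and $2\rho^\vee$ for the sum of the positive coroots. We fix an integer $D\geq 1$ such that the usual form $(\ ,\ )$ takes values in $D^{-1}\mathbb Z$ on $P$.

For a matrix $X=(X^i_j)$ with entries in an algebra, $X_1=X\otimes1$ and $X_2=1\otimes X$. The entries of an operator $T$ on a tensor square are given by $T(e_j\otimes e_l)=\sum T^{ik}_{jl}\,e_i\otimes e_k$, and the diagonal ones are those with $(i,k)=(j,l)$. Sums are understood in Sweedler's notations $\Delta(x)=x_{(1)}\otimes x_{(2)}$ and $R=R_{(1)}\otimes R_{(2)}$. We put $R'=R_{(2)}\otimes R_{(1)}$, and $R^1,R^2,\dots$ denote copies of $R$.

## 2 Background results

### 2.1 The algebras and their integral forms

The conventions are those of [4]. Let $U_A^{\rm res}$ be Lusztig's divided power form of the quantum group. Let $\mathcal C_A$ be the category of $U_A^{\rm res}$-modules having a finite $A$-basis of weight vectors of type 1. For $V\in\mathcal C_A$ with such a basis, let $M^V$ be the matrix whose entries are the linear forms $x\mapsto\pi_V(x)^i_j$.

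The entries of all the $M^V$ span the quantum function algebra $\mathcal O_A$, and $\mathcal O_q=\mathcal O_A\otimes_A\mathbb C(q)$. Its product $\star$ and its coregular actions are given by
$$M^V_1\star M^W_2=M^{V\otimes W},\qquad x\rhd M^V\lhd y=\pi_V(y)\,M^V\pi_V(x).$$
We omit $\pi_V$ from now on. We need the following facts.

**(F1)** The $A$-algebra $(\mathcal O_A,\star)$ is finitely generated [15, §3.3]. Taking a direct sum of modules, we may therefore fix one $V\in\mathcal C_A$ such that the entries of $M^V$ generate it.

**(F2)** After adjoining $q^{1/D}$ to $A$, the $R$-matrix acts invertibly on the tensor product of any two objects $W,W'$ of $\mathcal C_A$. It satisfies
$$R\Delta=\Delta^{\rm cop}R,\qquad (S\otimes{\rm id})(R)=({\rm id}\otimes S^{-1})(R)=R^{-1},\qquad (S\otimes S)(R)=R.$$
For vectors $v\in W$, $v'\in W'$ of weights $\lambda,\mu$, one has
$$R(v\otimes v')\in q^{(\lambda,\mu)}\,v\otimes v'+\sum_{\beta\in Q_+\setminus\{0\}}W_{\lambda+\beta}\otimes W'_{\mu-\beta}.$$
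See [14, Chapters 4, 24 and 32], and [4, Section 3] for these conventions.

**(F3)** Finite-dimensional $U_q$-modules of type 1 over $\mathbb C(q^{1/D})$ are completely reducible [11, Theorem 5.17].

The algebra $\mathcal L_{0,1}$ is the space $\mathcal O_q$ with the product
$$\alpha\beta=\big(R^2_{(2)}S(R^1_{(2)})\rhd\alpha\big)\star\big(R^2_{(1)}\rhd\beta\lhd R^1_{(1)}\big).\tag{2.1}$$
The algebra $\mathcal L_{0,n}$ is the braided tensor product of $n$ copies of $\mathcal L_{0,1}$. This means that its underlying space is $\mathcal O_q^{\otimes n}$, the inclusion $\alpha\mapsto\alpha^{(a)}$ of each factor is an algebra morphism, $\alpha_1^{(1)}\cdots\alpha_n^{(n)}=\alpha_1\otimes\dots\otimes\alpha_n$, and for $a<b$,
$$\beta^{(b)}\alpha^{(a)}=\big(S(R^3_{(1)}R^4_{(1)})\rhd\alpha\lhd R^1_{(1)}R^2_{(1)}\big)^{(a)}\big(S(R^1_{(2)}R^3_{(2)})\rhd\beta\lhd R^2_{(2)}R^4_{(2)}\big)^{(b)}.\tag{2.2}$$

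The coadjoint action ${\rm coad}^r(x)(\alpha)=S(x_{(2)})\rhd\alpha\lhd x_{(1)}$, extended to $\mathcal O_q^{\otimes n}$ by the coproduct, makes $\mathcal L_{0,n}$ a right $U_q$-module algebra. Its subalgebra of invariants is $\mathcal M_{0,n}$. The integral form $\mathcal L^A_{0,n}$ is the $A$-subalgebra $\mathcal O_A^{\otimes n}$ of $\mathcal L_{0,n}$. For these constructions, see [4, Sections 4 and 6].

**Scalars.** Adjoining $q^{1/D}$ to $A$ or to $\mathbb C(q)$ is a finite free extension. It therefore commutes with taking invariants and preserves strict inclusions of submodules. Hence an algebra is Noetherian, or finitely generated, as soon as its extension is. For the first property, extend a chain of one-sided ideals. For the second, extend the subalgebra generated by the components of finitely many generators of the extension.

From now on we extend scalars without changing the notation. The ground ring $\Bbbk$ is $\mathbb C[q^{\pm1/D}]$ for $\mathcal L^A_{0,n}$, and $\mathbb C(q^{1/D})$ for $\mathcal L_{0,n}$ and $\mathcal M_{0,n}$.

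### 2.2 Matrix relations

Let $M^{(a)}$ be the copy of $M^V$ in the $a$-th factor of $\mathcal L_{0,n}$. The following relations go back to [1, 8]. We derive them in order to fix the conventions.

**Lemma 2.1.** *For all $W,W'\in\mathcal C_A$, the fusion relation*
$$M^{W\otimes W'}=M^W_1R'M^{W'}_2R'^{-1}\tag{2.3}$$
*holds over $\mathcal L_{0,1}$. The reflection and exchange relations*
$$R\,M^{(a)}_1\,T\,M^{(b)}_2=M^{(b)}_2\,R\,M^{(a)}_1\,T,\qquad T=\begin{cases}R'&\text{if }a=b,\\ R^{-1}&\text{if }a<b,\end{cases}\tag{2.4}$$
*hold over $\mathcal L_{0,n}$.*

*Proof.* Applying ${\rm id}\otimes S$ to $({\rm id}\otimes S^{-1})(R)\,R=1\otimes1$ gives
$$R_{(1)}R^1_{(1)}\otimes S(R^1_{(2)})R_{(2)}=1\otimes1.\tag{2.5}$$
In matrix form, (2.1) reads $M^W_1M^{W'}_2=(1\otimes R^1_{(1)})\,M^{W\otimes W'}R'\,(S(R^1_{(2)})\otimes1)$. By (2.5),
$$M^W_1R'M^{W'}_2=(1\otimes R_{(1)})\,M^W_1M^{W'}_2\,(R_{(2)}\otimes1)=M^{W\otimes W'}R',$$
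which is (2.3). Since $R\Delta=\Delta^{\rm cop}R$, the matrix $RM^{V\otimes V}R^{-1}$ is obtained from $M^{V\otimes V}$ by flipping the two factors. By (2.3), this is the case $a=b$ of (2.4).

For $a<b$, the matrix form of (2.2) is
$$M^{(b)}_2M^{(a)}_1=(R^1_{(1)}\otimes1)\;R\,M^{(a)}_1R^{-1}M^{(b)}_2R\;(1\otimes S(R^1_{(2)})),$$
where the factors $R$, $R^{-1}$, $R$ come from $R^2$, $(S\otimes{\rm id})(R^4)$ and $(S\otimes S)(R^3)$. By (2.5) again,
$$M^{(b)}_2R\,M^{(a)}_1=(R_{(1)}\otimes1)\,M^{(b)}_2M^{(a)}_1\,(1\otimes R_{(2)})=R\,M^{(a)}_1R^{-1}M^{(b)}_2R.\qquad\square$$

## 3 Noetherianity and finiteness

We start with a standard criterion.

**Lemma 3.1.** *Let $B$ be a $\Bbbk$-algebra generated by a finite family $(u_x)_{x\in I}$, and let $d\colon I\to\mathbb Q$ be a function. Suppose that for every pair of distinct indices $x,y$ there is a unit $c\in\Bbbk$ such that*
$$u_xu_y-c\,u_yu_x\in\operatorname{span}_\Bbbk\{u_{x'}u_{y'}\mid d(x')+d(y')<d(x)+d(y)\}.$$
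*Then $B$ is Noetherian.*

*Proof.* The hypothesis is unchanged if we multiply $d$ by a positive integer or add a constant to it. So we may assume that $d$ takes positive integer values. Give $u_x$ the degree $d(x)$, and let $F_mB$ be the span of the monomials of degree at most $m$.

The associated graded algebra is generated by the classes of the $u_x$, and these commute up to units of $\Bbbk$. It is thus a quotient of an iterated skew polynomial ring over the Noetherian ring $\Bbbk$, and is Noetherian by [16, Theorem 1.2.9]. Then $B$ is Noetherian by [16, Theorem 1.6.9]. $\square$

The next proposition is the main step.

**Proposition 3.2.** *Any $\Bbbk$-algebra generated by the entries of matrices $M^{(1)},\dots,M^{(n)}$ satisfying (2.4) is Noetherian.*

*Proof.* Let $\lambda_i$ be the weight of the $i$-th basis vector of $V$. Put $h_i=\langle\lambda_i,2\rho^\vee\rangle+h$, with the integer $h$ large enough that all $h_i\ge0$. The $h_i$ are integers, and $2\rho^\vee$ is positive on $Q_+\setminus\{0\}$. By (F2), each of the matrices $Z=R,R^{-1},R'$ has the following property.

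$(*)$ The diagonal entries of $Z$ are units. If $Z^{ik}_{jl}$ is a non-zero off-diagonal entry, then $h_i+h_k=h_j+h_l$. Moreover, $h_i>h_j$ if $Z=R^{\pm1}$, and $h_i<h_j$ if $Z=R'$.

For $x=(a,i,j)$, let $u_x=(M^{(a)})^i_j$ and
$$w(x)=h_i-h_j,\qquad s(x)=h_i+h_j,\qquad d(x)=-2a\,w(x)-2^{-s(x)}.$$
We check the hypothesis of Lemma 3.1 for $x=(a,i,j)$ and $y=(b,k,l)$. It is symmetric in $x$ and $y$, so we may assume that either $a<b$, or $a=b$ and $s(x)\le s(y)$. The entry of (2.4) in row $(i,k)$ and column $(j,l)$ is
$$\sum_{i',j',p,m}R^{ik}_{i'p}\,T^{j'p}_{jm}\;u_{(a,i',j')}\,u_{(b,m,l)}=\sum_{i',j',p,m}R^{im}_{i'p}\,T^{j'p}_{jl}\;u_{(b,k,m)}\,u_{(a,i',j')}.$$
On each side, exactly one term involves diagonal entries of both $R$ and $T$. It is a unit times $u_xu_y$ on the left, and a unit times $u_yu_x$ on the right.

Consider any other term with a non-zero coefficient. Its generators have indices $x'=(a,i',j')$ and $y'=(b,m,l)$ or $(b,k,m)$. Subtracting the two equalities that $(*)$ gives for the entries of $R$ and $T$, we get $w(x')+w(y')=w(x)+w(y)$. Therefore $\delta=d(x')+d(y')-d(x)-d(y)$ is given by
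$$\delta=-2(b-a)\big(w(x)-w(x')\big)+2^{-s(x)}+2^{-s(y)}-2^{-s(x')}-2^{-s(y')}.$$
It remains to show that $\delta<0$.

- If $a<b$, then $T=R^{-1}$. By $(*)$, $h_{i'}\le h_i$ and $h_{j'}\ge h_j$, and at least one inequality is strict. So $w(x)-w(x')\ge1$. Since $s\geq0$, we get $\delta<-2+1+1=0$.

- If $a=b$, then $T=R'$. By $(*)$, $h_{i'}\le h_i$ and $h_{j'}\le h_j$, and at least one inequality is strict. So $2^{-s(x')}\ge2\cdot2^{-s(x)}\ge2^{-s(x)}+2^{-s(y)}$, and $\delta\le-2^{-s(y')}<0$. $\square$

*Proof of Theorem 1.1 for $\mathcal L^A_{0,n}$ and $\mathcal L_{0,n}$.* By (2.3) and induction on $r$, the subalgebra of $\mathcal L^A_{0,1}$ generated by the entries of $M^V$ contains the entries of every $M^{V^{\otimes r}}$. These are the $\star$-monomials in the entries of $M^V$, and they span $\mathcal O_A$ by (F1).

Hence the finitely many entries of $M^{(1)},\dots,M^{(n)}$ generate $\mathcal L^A_{0,n}$, and therefore also $\mathcal L_{0,n}$, over their respective ground rings. Both algebras are Noetherian by Lemma 2.1 and Proposition 3.2. $\square$

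*Proof of Theorem 1.1 for $\mathcal M_{0,n}$.* Let $C\subset\mathcal L_{0,n}$ be the span of the entries of the $M^{(a)}$. It is stable under $U_q$, because ${\rm coad}^r(x)(M^V)=x_{(1)}M^VS(x_{(2)})$. Let $t$ be a central invariant indeterminate, and consider the graded algebras
$$\widehat{\mathcal L}=\bigoplus_{r\ge0}C^r\,t^r\subset\mathcal L_{0,n}[t],\qquad\widehat{\mathcal M}=\widehat{\mathcal L}^{\,U_q},$$
where $C^r$ is the span of the products of $r$ elements of $C$, and $C^0=\Bbbk$. The entries of the matrices $tM^{(a)}$ generate $\widehat{\mathcal L}$, and these matrices still satisfy the homogeneous relations (2.4). So $\widehat{\mathcal L}$ is Noetherian by Proposition 3.2.

Each $C^r$ is a finite-dimensional module of type 1, so $\widehat{\mathcal L}$ is completely reducible by (F3). Let $\mathcal R\colon\widehat{\mathcal L}\to\widehat{\mathcal M}$ be the projection along the non-trivial isotypical components. Left or right multiplication by an invariant is $U_q$-linear, hence commutes with $\mathcal R$. Thus $\mathcal R(\widehat{\mathcal L}J)=J$ for every left ideal $J$ of $\widehat{\mathcal M}$, and $\mathcal R(J\widehat{\mathcal L})=J$ for every right ideal. The ascending chain conditions therefore pass from $\widehat{\mathcal L}$ to $\widehat{\mathcal M}$.

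In particular, the positive degree part of $\widehat{\mathcal M}$ is generated as a left ideal by finitely many homogeneous elements. By induction on the degree, they generate $\widehat{\mathcal M}$ as a $\Bbbk$-algebra.

Finally, setting $t=1$ gives a surjective morphism of $U_q$-module algebras $\widehat{\mathcal L}\to\mathcal L_{0,n}$. By complete reducibility, it maps $\widehat{\mathcal M}$ onto $\mathcal M_{0,n}$. So $\mathcal M_{0,n}$ is Noetherian and finitely generated. $\square$

**Remark 3.3.** For $\epsilon\in\mathbb C^\times$, the specialization $\mathcal L^\epsilon_{0,n}$ is a quotient of $\mathcal L^A_{0,n}$, so it is Noetherian and finitely generated too. Facts (F1) and (F2) hold over $\mathbb Z[q,q^{-1}]$, and Lemma 3.1 needs only a commutative Noetherian ground ring. The proof for $\mathcal L^A_{0,n}$ therefore applies unchanged with $A=\mathbb Z[q,q^{-1}]$.
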